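\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\BS}{\mathrm{BS}}

\title{Axial Overtones Determine Boson-Fermion Stars with a Dark Halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the axial quasi-normal modes reveal about a static star made of nuclear matter and strongly self-interacting bosonic dark matter. Numerical work has found that the dark component reorders the modes, and has suggested that no nuclear equation of state can imitate it. We prove that when the dark matter forms a halo, the overtones of any two multipoles determine the entire star: its mass and radius, the particle parameter $m_\chi^4/\lambda$, both density profiles, and the nuclear equation of state up to the central pressure. Any finite number of modes may be discarded, and one multipole already excludes every ordinary neutron star. A star with a dark core, by contrast, has exactly the spectrum of a single-fluid star with the same low-density matter. For a sharp nuclear surface, we also show that the overtones form two sequences when the tortoise thickness of the halo is less than half the tortoise radius of the nuclear matter, and one when it is more. As the halo shrinks, each mode of the second sequence escapes to infinite damping at an explicit rate and undergoes infinitely many crossings. The results are analytic and hold for stars with $R\ge 3M$.
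\end{abstract}

\section{Introduction}

If dark matter (DM) carries a conserved charge, it can accumulate in compact objects without annihilating~\cite{Zurek}. A standard candidate is a complex scalar of mass $m_\chi$ with a repulsive quartic coupling $\lambda$. At strong coupling it behaves as a perfect fluid and forms boson stars (BSs)~\cite{Colpi}. Mixed with a neutron star (NS), this fluid forms either a core inside the nuclear matter or a halo around it~\cite{Miao}.

Quasi-normal modes (QNMs) offer a way of looking inside such objects~\cite{KS}. The fluid modes of two-fluid stars have recently been computed in Refs.~\cite{Zheng,Thakur}. The axial $w$-modes are simpler, because they obey a single wave equation in which matter enters only through the background~\cite{CF}.

Boumaza and Betancourt Kamenetskaia~\cite{BB} computed up to seven quadrupolar axial modes of boson-fermion stars. Their central finding is that the branches exchange their order in damping as the bosonic central density changes, and that some become so strongly damped that they leave the computed spectrum. They argued that this pattern cannot be reproduced by changing the nuclear equation of state (EoS). Their evidence is numerical. It leaves open why the spectrum reorganizes, whether the degeneracy with the EoS is really broken, and what can be recovered from the modes.

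High overtones are known to be governed by the points where the potential is not smooth~\cite{Regge,Zworski}. Zhang, Wu and Leung~\cite{ZWL} obtained WKB formulae for the $w$-modes of polytropes and quark stars on this basis. For compactly supported potentials, several singular points can produce several sequences of resonances~\cite{DMW,CC}, and our treatment of the two stellar surfaces follows that idea. Modes also overtake one another when a bump is added to a black-hole potential~\cite{Flea}.

The inverse problem for stars has been treated by numerical fitting and by WKB approximations~\cite{TLW,VK}. Suvorov~\cite{Suvorov} argued that distinct stars have distinct axial \emph{potentials}, which does not decide whether they have distinct \emph{frequencies}. Resonances do determine a compactly supported potential on the half-line~\cite{Korotyaev,MSW}, and fewer data suffice if part of the potential is known beforehand~\cite{HL,XY}. These theorems do not cover a star. Its potential has a long-range Schwarzschild tail of unknown mass, so the function whose zeros are the QNMs has a branch cut and cannot be rebuilt by Hadamard factorization.

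In this work, we solve the uniqueness problem for stars with a dark halo (Theorem~\ref{thm:main}). We first show that the branch cut does not obstruct the recovery of certain invariants of the outer surface from the overtones. We then show that these invariants fix the mass, the radius and $m_\chi^4/\lambda$. The outer part of the halo is thereby known, and this is enough to determine the interior. Together with an elementary construction for dark cores (Proposition~\ref{prop:core}), this shows that the non-degeneracy proposed in Ref.~\cite{BB} holds for halos and fails for cores. For a sharp nuclear surface, we also derive the overtone spectrum (Theorem~\ref{thm:spectrum}) and prove that modes cross and disappear (Theorem~\ref{thm:cross}).

Section~\ref{sec2} specifies the stellar models and Sec.~\ref{sec3} the perturbation problem. In Sec.~\ref{sec4} we solve the wave equation at high frequency with error bounds. The theorems are stated and proved in Sec.~\ref{sec5}, and Sec.~\ref{sec6} discusses their scope. We set $G=c=1$ and measure lengths in a fixed unit.

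\section{Background equations}\label{sec2}

\subsection{Two admixed fluids}

We use the model of Ref.~\cite{BB}. The metric is $ds^2=-f\,dt^2+h\,dr^2+r^2d\Omega^2$, with $h^{-1}=1-2m/r$ and $f(\infty)=1$, and
\begin{equation}\label{TOV}
\frac{dm}{dr}=4\pi r^2\rho,\qquad
\frac{d\ln f}{dr}=\frac{2(m+4\pi r^3P)}{r(r-2m)},\qquad
\frac{dP_{\rm a}}{dr}=-\frac{\rho_{\rm a}+P_{\rm a}}{2}\,\frac{d\ln f}{dr}.
\end{equation}
Here ${\rm a}\in\{\NS,\BS\}$, $\rho=\rho_\NS+\rho_\BS$ and $P=P_\NS+P_\BS$. The pressures vanish at $R_\NS$ and $R_\BS$. By a \emph{star} we mean a solution with a regular center, total mass $M>0$ and finite radius
\begin{equation}
R=\max(R_\NS,R_\BS)\ge 3M .
\end{equation}
It is a \emph{halo star} if $R_\BS>R_\NS$ and a \emph{core star} if $R_\BS<R_\NS$. Pure BSs belong to the first class and pure NSs to the second. We leave aside the marginal case $R_\BS=R_\NS$.

Wherever a fluid is present, its enthalpy $H_{\rm a}=\int_0^{P_{\rm a}}dP/(\rho_{\rm a}+P)$ obeys $dH_{\rm a}=-\frac12d\ln f$. The difference of the central values,
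\begin{equation}
\varepsilon=H_{\BS,c}-H_{\NS,c},
\end{equation}
is therefore positive for a halo and negative for a core~\cite{Miao}.

\subsection{Equations of state}

The nuclear density may be any positive non-decreasing function of the pressure, with phase transitions allowed, such that
\begin{equation}\label{nuclear}
\rho_\NS=\text{const}\times P_\NS^{N/(N+1)}\,[1+o(1)]\quad\text{as }P_\NS\to0,\qquad N\ge0,\quad N\ne1,
\end{equation}
with a positive constant. Then $\rho_\NS\propto H_\NS^N$ to leading order. This covers a solid or self-bound surface ($N=0$) and a degenerate electron envelope ($N=3/2$ or $3$). We call the surface \emph{sharp} if $N=0$ and $\rho_\NS(P_\NS)$ is piecewise $C^1$ on $[0,P_{\NS,c}]$. The surface density is then denoted by $\rho_s>0$. Sharpness is needed only in Lemma~\ref{lem:three} and Theorems~\ref{thm:spectrum} and~\ref{thm:cross}.

The strong-coupling bosonic EoS~\cite{Colpi,BB} is
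\begin{equation}\label{boson}
\rho_\BS=\frac{\rho_0}{16\pi}\,w(4+3w),\qquad P_\BS=\frac{\rho_0}{16\pi}\,w^2,\qquad w=\e^{2H_\BS}-1=\frac{f(R_\BS)}{f}-1 .
\end{equation}
Its only parameter is $\rho_0$, which equals $4\pi m_\chi^4/\lambda$ in units with $\hbar=c=1$.

\section{Axial perturbations}\label{sec3}

Let $x=\int_0^r\sqrt{h/f}\,dr$, and let a prime denote $d/dx$. We write $X=x(R)$ and $X_\NS=x(R_\NS)$. The thickness of a halo is $d=X-X_\NS$. For time dependence $\e^{-i\omega t}$ and multipole $\ell\ge2$, we set
\begin{equation}
z=2i\omega,\qquad L=\ell(\ell+1).
\end{equation}
The axial equation~\cite{CF,BB} becomes
\begin{equation}\label{RW}
\Psi''=\left(\frac{z^2}{4}+V\right)\Psi,\qquad V=f\left[\frac{L}{r^2}-\frac{6m}{r^3}+4\pi(\rho-P)\right].
\end{equation}
Damped modes have $\re z>0$. The outgoing solution is defined for $\re z<0$ by $\Psi\simeq\e^{zx/2}$ as $x\to\infty$, and elsewhere by analytic continuation. The usual cut along the negative imaginary $\omega$ axis is the positive $z$ axis. The QNMs are the zeros, counted with multiplicity, of the Wronskian of the regular and outgoing solutions in the cut plane. They are symmetric under $\omega\to-\bar\omega$.

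For a sufficiently large $z_0$ we work in the regions
\begin{equation}
\Sigma=\{|z|\ge z_0,\ 0\le\arg z\le2\pi\},\qquad \Sigma_0=\{z\in\Sigma:\ |\im z|\le\re z\},
\end{equation}
keeping the two edges of the cut distinct. Estimates in $z$ refer to $|z|\to\infty$ and are uniform in the stated region.

\section{High-frequency solution}\label{sec4}

In this section we find the form of the potential near the surfaces, construct the inner and outer solutions, and match them.

\subsection{Background near the surfaces}

Define $K=f'/f$, $B=r'/r$, $u=f/r^2$, $\sigma=4\pi f(\rho+P)$ and $p=4\pi fP$. Then $B^2=u(1-2m/r)$ and $BK=2fm/r^3+2p$. Equations~\eqref{TOV} and~\eqref{RW} give
\begin{gather}
K'=-2BK+2\sigma+4p,\qquad B'=BK-B^2-\sigma,\qquad u'=u(K-2B),\label{system}\\
u=B^2+BK-2p,\qquad V=Lu-3BK+\sigma+4p.\label{algebraic}
\end{gather}
At $x=X$, the functions $K$, $B$ and $u$ take the values
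\begin{equation}\label{surface}
\kappa=\frac{y}{R},\qquad \beta=\frac{1-y}{R},\qquad u_R=\frac{1-y}{R^2},\qquad\text{where }y=\frac{2M}{R}.
\end{equation}
In a halo, eq.~\eqref{boson} reads
\begin{equation}\label{halo}
\sigma=\mu(\e^{-s}-1),\qquad p=\mu\sinh^2(s/2),\qquad s=\ln\frac{f}{f(R)},\qquad \mu=\rho_0(1-y).
\end{equation}
Since $s'=K$, the system is closed and analytic. Hence $(M,R,\rho_0)$ determine $V$ throughout the halo as an analytic function of $x-X$.

Let $V^{\rm e}$ be the vacuum potential, continued a short distance into the star, and let $\Delta=V-V^{\rm e}$. As $x\to X^-$, the function $p$ and the deviations of $K$, $B$ and $u$ from vacuum vanish one order faster than $\sigma$. Thus $\Delta=\sigma[1+o(1)]$, that is,
\begin{equation}\label{Delta}
\Delta=c\,(X-x)^{\nu-2}[1+o(1)],\qquad c>0 .
\end{equation}
A core star has $\nu=N+2\neq3$. A halo star has
\begin{equation}\label{J}
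\nu=3,\qquad c=J\equiv\mu\kappa=2Mu_R\,\rho_0 .
\end{equation}
If the halo surrounds a sharp nuclear surface, $V$ also drops at $X_\NS$ by
\begin{equation}
A=4\pi\rho_sf(R_\NS).
\end{equation}

\subsection{Inner solution}

Near the center $f/f(0)$ and $h$ are $1+O(r^2)$, so $V-L/x^2$ is bounded. We use two results of Kostenko, Sakhnovich and Teschl~\cite[Lemma~2.2 and Theorem~2.8(i)]{KST}, valid on a finite interval whenever $x(V-L/x^2)$ is real and integrable.

First, the solution with $\phi\simeq x^{\ell+1}$ at the center is entire in $z^2$. A constant multiple $\Phi$ of $z^{\ell+1}\phi$ satisfies
\begin{equation}\label{inner}
\begin{split}
\Phi&=\e^{-zx/2}-(-1)^\ell\e^{zx/2}+O\big(\e^{|\re z|x/2}/|z|\big),\\
2\Phi'/z&=-\e^{-zx/2}-(-1)^\ell\e^{zx/2}+O\big(\e^{|\re z|x/2}/|z|\big),
\end{split}
\end{equation}
uniformly for $x$ in compact subsets of $(0,X]$. Second, the zeros in $z^2$ of $\phi(X)$ and of $\phi'(X)$, which give the Dirichlet and Neumann spectra, together determine $V$ almost everywhere on $(0,X)$.

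\subsection{Outer solution}

If $\Psi=\e^{zx/2}g$ solves eq.~\eqref{RW}, then $\eta=g'/g$ solves $z\eta+\eta'+\eta^2=V$. Where $V$ is smooth, this equation has the formal solution $\sum_{k\ge1}v_kz^{-k}$, with
\begin{equation}\label{recursion}
v_1=V,\qquad v_{k+1}=-v_k'-\sum_{j=1}^{k-1}v_jv_{k-j}.
\end{equation}
We call the series $\eta^{\rm e}$ for the vacuum potential and $\eta^{\rm h}$ for the halo potential. A subscript $n$ denotes truncation after $n$ terms, which leaves a residual $O(z^{-n})$ in the equation.

\begin{lemma}\label{lem:outer}
For the outgoing solution, $g(X)=1+O(1/z)$ in $\Sigma$. The function $\eta_{\rm out}=g'(X)/g(X)$ is holomorphic inside $\Sigma$ and continuous up to its edges. For every $n$, $\eta_{\rm out}=\eta^{\rm e}_n(X)+O(z^{-n})$ in $\Sigma$.
\end{lemma}

\begin{proof}
Outside the star, $x$ differs by a constant from $r_*=r+2M\ln(r/2M-1)$. Thus $r/2M-1$ is the Wright omega function of $r_*/2M-1$. That function is holomorphic away from the rays $\{\tau\pm i\pi:\tau\le-1\}$ and is asymptotic to its argument in the right half-plane~\cite{Wright}. It can equal $-1$ only at the ends of these rays. Since $r_*(R)\ge(3-2\ln2)M>0$, the function $r(x)$ is holomorphic on $\re x\ge X$, with $|r/x|$ bounded below. Hence $V^{\rm e}$ and all its derivatives are $O(|x|^{-2})$ there.

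For $|\vartheta|\le\pi/2$ and $\re(z\e^{i\vartheta})\le0$, consider
\begin{equation}
g(x)=1+\int_x^{x+\infty\e^{i\vartheta}}\frac{\e^{z(\xi-x)}-1}{z}\,V^{\rm e}(\xi)g(\xi)\,d\xi .
\end{equation}
The fraction is bounded by $2/|z|$, so iteration converges uniformly and gives $g=1+O(1/z)$. For $\vartheta=0$ this is the outgoing solution. Rotating the contour in each iterate shows that different values of $\vartheta$ give analytic continuations of one another. Together they cover $\Sigma$.

Finally, $q=g'-\eta_n^{\rm e}g$ vanishes at infinity along the ray and obeys $q'+(z+\eta_n^{\rm e})q=O(|z|^{-n}|x|^{-2})$. The integrating factor $\exp\int_X^\xi(z+\eta^{\rm e}_n)$ is bounded along the ray, so $q(X)=O(z^{-n})$.
\end{proof}

\subsection{Matching}

For any function $\eta(x)$, define
\begin{equation}\label{D}
D_\eta(x)=z^{-1}\e^{zx/2}\left[\left(\tfrac z2+\eta\right)\Phi-\Phi'\right].
\end{equation}
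Let $D(z)$ be this expression at $x=X$ with $\eta=\eta_{\rm out}$. It is the Wronskian divided by $zg(X)$, so its zeros are the QNMs in $\Sigma$. By eq.~\eqref{inner},
\begin{equation}\label{Dbounds}
|D|\le\e^{C|z|}\ \text{ in }\Sigma,\qquad D=1+O(1/z)\ \text{ for }\re z\le0 .
\end{equation}
For $\re z\ge0$ and $\eta=O(1/z)$, the same equation gives
\begin{equation}\label{right}
\e^{zx/2}\Phi=1-(-1)^\ell\e^{zx}+O(\e^{zx}/z),\qquad D_\eta(x)=1+O(\e^{zx}/z).
\end{equation}
Differentiating eq.~\eqref{D} yields $D_\eta'+\eta D_\eta=z^{-1}\e^{zx/2}\Phi\,(z\eta+\eta'+\eta^2-V)$. Therefore
\begin{equation}\label{key}
D_\eta(X)=E(x_1)D_\eta(x_1)+\frac1z\int_{x_1}^XE\,\e^{zx/2}\Phi\,(z\eta+\eta'+\eta^2-V)\,dx,
\end{equation}
where $E(x)=\exp(-\int_x^X\eta)=1+O(1/z)$. A jump of $\eta$ contributes a delta function to $\eta'$.

Near the cut, only the outermost surface matters.

\begin{lemma}\label{lem:edge}
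For every star and every $n$,
\begin{align}
D(z)&=(-1)^\ell c\,\Gamma(\nu-1)\,z^{-\nu}\e^{zX}[1+o(1)]&&\text{in }\Sigma_0,\label{edge}\\
D(\tau\e^{2\pi i})/D(\tau)&=1+O(\tau^{-n})&&\text{as }\tau\to+\infty,\label{jump}
\end{align}
where $z^{-\nu}$ is the principal power in the right half-plane. For a halo star there is a complete asymptotic expansion in $\Sigma_0$,
\begin{equation}\label{R}
(-1)^\ell\e^{-zX}\frac{D(z)}{D(-z)}\sim\mathcal R(z)\equiv\left.\frac{\eta^{\rm h}(z)-\eta^{\rm e}(z)}{z+\eta^{\rm h}(z)-\eta^{\rm e}(-z)}\right|_{x=X}.
\end{equation}
\end{lemma}

\begin{proof}
Use eq.~\eqref{key} with $x_1$ slightly below $X$ and $\eta=\eta_n^{\rm e}$, $n>\nu$. In $\Sigma_0$ the boundary term is exponentially smaller than $\e^{zX}$. The bracket in the integral is $-\Delta+O(z^{-n})$. By Lemma~\ref{lem:outer} and eq.~\eqref{right},
\[
D=\frac{(-1)^\ell}{z}\int_{x_1}^X\e^{zx}\Delta\,[1+O(1/z)]\,dx+O(z^{-n-1}\e^{zX}).
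\]
Inserting eq.~\eqref{Delta} and using $\re z\ge|z|/\sqrt2$ gives eq.~\eqref{edge}. On the two edges of the cut $\Phi$ is the same, and the values of $\eta_{\rm out}$ differ by less than any power of $1/\tau$. With eq.~\eqref{edge}, this proves eq.~\eqref{jump}.

For a halo, choose instead $\eta=\eta_n^{\rm h}$. Then $D_\eta(X)=O(z^{-n-1}\e^{zX})$, so that
\[
\Phi'(X)/\Phi(X)=z/2+\eta_n^{\rm h}(X)+O(z^{-n})\qquad\text{in }\Sigma_0.
\]
Under $z\to-z$ both $\Phi$ and $\Phi'$ are multiplied by $(-1)^{\ell+1}$. Substituting into $D(z)$ and $D(-z)$ gives eq.~\eqref{R}.
\end{proof}

Closer to the real $\omega$ axis, the reflections from the two surfaces compete.

\begin{lemma}\label{lem:three}
For a halo around a sharp nuclear surface, and $\re z\ge0$,
\begin{equation}\label{three}
D=1+T_1+T_2+O\left(\frac{1+|T_1|+|T_2|}{\ln|z|}\right),
\end{equation}
where $T_1=(-1)^\ell Az^{-2}\e^{zX_\NS}$ and $T_2=(-1)^\ell Jz^{-3}\e^{zX}$.
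\end{lemma}

\begin{proof}
Use eq.~\eqref{key} with $x_1=X_\NS/3$, taking $\eta=V/z$ below $X_\NS$ and $\eta=\eta_3^{\rm h}$ above it. By eq.~\eqref{right}, the contributions to $D$ are as follows.
\begin{enumerate}
\item The boundary term is $1+O(\e^{zX_\NS/3}/z)=1+O\big(|z|^{-1/3}(1+|T_1|)\big)$.
\item On $(x_1,X_\NS)$ the bracket is $V'/z+V^2/z^2$, with $V$ piecewise $C^1$. The contribution is $O\big(T_1/(1+\re z)\big)$. If $\re z\ge\ln|z|/X_\NS$, this is $O(T_1/\ln|z|)$. Otherwise it is $O(1/z)$.
\item At $X_\NS$, $\eta$ jumps by $-A/z+O(z^{-2})$. This gives $T_1[1+O(1/z)]+O(z^{-2})$.
\item In the halo the bracket is $O(z^{-3})$, which gives $O(T_2/z)$.
\item At $X$, $\eta_{\rm out}-\eta_3^{\rm h}=-J/z^2+O(z^{-3})$. Hence $D-D_\eta(X)=T_2[1+O(1/z)]+O(z^{-3})$.\qedhere
\end{enumerate}
\end{proof}

\section{Quasi-normal modes of boson-fermion stars}\label{sec5}

We first locate the overtones and follow them as the DM content changes. We then turn to what they determine about the star.

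\subsection{Spectrum of the overtones}

\begin{theorem}\label{thm:spectrum}
Consider a halo around a sharp nuclear surface, with $d\neq X_\NS/2$. All QNMs with $\re\omega>0$ and sufficiently large $|\omega|$ are simple. If $d>X_\NS/2$, they form one sequence,
\begin{equation}\label{thick}
\omega_n=\Omega-\frac{i}{2X}\ln\frac{8\Omega^3}{J}+o(1),\qquad \Omega=\frac{\pi}{X}\left(n+\frac\ell2+\frac14\right).
\end{equation}
If $d<X_\NS/2$, they form two sequences,
\begin{align}
\omega_n^\NS&=\Omega-\frac{i}{2X_\NS}\ln\frac{4\Omega^2}{A}+o(1),&\Omega&=\frac{\pi}{X_\NS}\left(n+\frac\ell2\right),\label{NSmodes}\\
\omega_n^{\rm h}&=\Omega-\frac{i}{2d}\ln\frac{2A\Omega}{J}+o(1),&\Omega&=\frac{\pi}{d}\left(n+\frac34\right).\label{halomodes}
\end{align}
\end{theorem}

\begin{proof}
By eq.~\eqref{Dbounds}, these modes lie in the first quadrant of the $z$ plane. With $\theta=X_\NS/X$,
\begin{equation}\label{convex}
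|T_1|=AJ^{-\theta}|z|^{3\theta-2}|T_2|^\theta .
\end{equation}
If $\theta<2/3$, then $T_1=o(1+|T_2|)$, and eq.~\eqref{three} forces $T_2\to-1$ along the zeros. If $\theta>2/3$, then $\min(1,|T_2|)=o(T_1)$, and at each large zero either $T_1$ or $T_2/T_1$ is $-1+o(1)$. These three conditions have the form $\e^{az}=bz^k[1+o(1)]$, with, respectively,
\[
(a,b,k)=\big(X,(-1)^{\ell+1}/J,3\big),\qquad \big(X_\NS,(-1)^{\ell+1}/A,2\big),\qquad (d,-A/J,1).
\]

Put $\zeta=az$ and $\Lambda_n=\ln(b/a^k)+2\pi in$. For large $|\Lambda_n|$, iteration shows that $\zeta-k\ln\zeta=\Lambda_n$ has a unique large root,
\begin{equation}\label{zeta}
\zeta_n=\Lambda_n+k\ln\Lambda_n+o(1).
\end{equation}
The derivative of $\zeta-k\ln\zeta$ tends to one, so every large zero lies within $o(1)$ of some $\zeta_n$.

Conversely, on the disc $|\zeta-\zeta_n|\le1$ the two balanced terms of eq.~\eqref{three} are comparable, and eq.~\eqref{convex} makes the third negligible. Thus $D$, or $D/T_1$ in the last case, equals $1-\e^{\zeta-\zeta_n}+o(1)$. Rouch\'e's theorem gives exactly one zero in the disc. Equation~\eqref{zeta} yields the stated formulae after a shift of $n$.
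\end{proof}

Equations~\eqref{thick} and~\eqref{NSmodes} agree with the WKB formulae of Ref.~\cite{ZWL} for a single surface of polytropic index one and zero, respectively. The sequence~\eqref{halomodes} needs both surfaces. It describes waves that bounce between the nuclear surface and the edge of the halo.

\subsection{Mode reordering}

As in Ref.~\cite{BB}, we now vary only the bosonic central density. Fix $\rho_0$, a nuclear EoS with a sharp surface, and a nuclear central pressure away from any phase transition. Assume that $R\ge3M$ for small $\varepsilon\geq0$. The background depends continuously on $\varepsilon$, because $dH_\NS/dr<0$ at each density jump. Since $2\varepsilon=\int_{X_\NS}^XK\,dx$, the halo thickness is $d\simeq2\varepsilon/\kappa$ as $\varepsilon\to0^+$, while $X_\NS$, $A$ and $J$ have positive limits.

\begin{theorem}\label{thm:cross}
There are $\varepsilon_1>0$ and $n_0$ such that the two sequences extend to continuous branches of simple QNMs on $0<\varepsilon\le\varepsilon_1$, namely $\omega_j^{\rm h}(\varepsilon)$ for all $j\ge0$ and $\omega_n^\NS(\varepsilon)$ for all $n\ge n_0$. As $\varepsilon\to0^+$, each $\omega_n^\NS$ stays bounded, whereas
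\begin{equation}\label{escape}
2d\,\omega_j^{\rm h}=(2j+1)\pi-i(\mathcal L+\ln\mathcal L)+o(1),\qquad \mathcal L=\ln\frac{A}{Jd}.
\end{equation}
In any interval $(0,\varepsilon_2)$ with $\varepsilon_2\le\varepsilon_1$, the damping rate of each branch $\omega_j^{\rm h}$ crosses that of all but finitely many branches $\omega_n^\NS$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:three} uses no lower bound on $d$, and the bounds on the potential that enter it are uniform in this family. So eq.~\eqref{three} is uniform in $\varepsilon$. Take $\varepsilon_1$ so small that $d\le X_\NS/3$.

On the discs of the nuclear sequence, $|T_2/T_1|\le C|z|^{2d/X_\NS-1}\le C|z|^{-1/3}$. Rouch\'e's theorem therefore applies for all $n\ge n_0$, with $n_0$ independent of $\varepsilon$. For fixed $n$ these discs stay in a bounded set.

For the halo sequence, $\Lambda_j=\mathcal L+(2j+1)\pi i$ is large for every $j\ge0$ once $d$ is small, and the discs lie in the first quadrant. On them $|z|\ge1/d$ and $|\e^{zd}|\ge A|z|/(3J)\geq1$. Hence
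\[
|T_1|\ge A|z|^{-2}\left(\frac{A|z|}{3J}\right)^3\longrightarrow\infty\qquad\text{as }d\to0,
\]
uniformly in $j$. Rouch\'e's theorem applies again, after reducing $\varepsilon_1$, and eq.~\eqref{zeta} gives eq.~\eqref{escape}. In both sequences the unique zero in each disc depends continuously on $\varepsilon$, because $D$ and the disc do.

Finally, fix $j$ and $\varepsilon_2$. By eq.~\eqref{NSmodes}, $-\im\omega_n^\NS>-\im\omega_j^{\rm h}$ at $\varepsilon_2$ for all large $n$. By eq.~\eqref{escape}, the inequality is reversed as $\varepsilon\to0^+$. The intermediate value theorem gives the crossing.
\end{proof}

Both effects reported in Ref.~\cite{BB}, crossing and disappearance, thus follow from one mechanism in this model. The halo is a cavity with its own modes. When it closes, their damping rates diverge as $\ln(1/d)/(2d)$, and they have no limit among the modes of the remaining star.

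\subsection{Degeneracy of core configurations}

For a core, the spectrum cannot establish that two fluids are present. This is a direct consequence of the constant enthalpy difference used in Ref.~\cite{Miao}.

\begin{proposition}\label{prop:core}
Every core star has the same axial QNMs, for all $\ell$, as a single-fluid star. The EoS of that star is non-decreasing, agrees with the nuclear EoS at low pressure, and is causal if the nuclear EoS is.
\end{proposition}

\begin{proof}
Set $P(H)=P_\NS(H)+P_\BS(H+\varepsilon)$ and $\rho(H)=\rho_\NS(H)+\rho_\BS(H+\varepsilon)$, where the bosonic functions vanish at negative argument. The total profiles solve the single-fluid structure equations for this EoS with the same metric, so $V$ is unchanged. The EoS is the nuclear one for $H<|\varepsilon|$. Since $d\rho_\BS/dP_\BS=3+2/w>1$, the inequalities $d\rho\ge0$ and $d\rho\ge dP$ are inherited from the nuclear component.
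\end{proof}

Applied to a halo star, this construction gives an EoS with $N=1$. The exclusion of that index in eq.~\eqref{nuclear} is therefore necessary for the next theorem.

\subsection{Reconstruction of halo configurations}

We say that two stars \emph{share their overtones} at multipole $\ell$ if their QNMs coincide, with multiplicity, outside some bounded set. The stars may have different masses, radii, values of $\rho_0$ and nuclear EoSs.

\begin{theorem}\label{thm:main}
Let star 1 be a halo star, and let star 2 be any halo or core star.
\begin{enumerate}
\item[(i)] If they share their overtones at one multipole, then star 2 is a halo star with the same $X$ and $J$. In particular, it is not a pure NS.
\item[(ii)] If they share their overtones at two multipoles, then they are identical. They have the same $M$, $R$, $m_\chi^4/\lambda$ and metric, the same profiles of both fluids, and the same nuclear EoS up to the central pressure.
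\item[(iii)] The conclusion of (ii) also holds if they share their overtones at one multipole and have the same $M$ and $R$.
\end{enumerate}
\end{theorem}

The proof uses standard results on holomorphic functions~\cite{Levin} and the following estimate.

\begin{lemma}\label{lem:quot}
Let $Y$, $Z$ and $Y/Z$ be holomorphic for $\im z>0$, $|z|>z_0$. Suppose that $|Y|,|Z|\le\e^{C|z|}$ and that $Z(iT)\to1$ as $T\to+\infty$. Then, for large $T$, $\ln|Y/Z|\le C'T$ on the disc $|z-iT|\le0.85\,T$.
\end{lemma}

\begin{proof}
On the circle $|z-iT|=0.9\,T$, the mean of $\ln|Z|$ is at least $\ln|Z(iT)|\ge-1$. Its positive part is $O(T)$, so the mean of its negative part is $O(T)$ too. The positive part of $\ln|Y/Z|$ therefore has mean $O(T)$. The Poisson bound for this subharmonic function gives the result.
\end{proof}

Note that the arc $|z|=T$, $|\arg z-\pi/2|\le\pi/4$, lies within $0.77\,T$ of $iT$.

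\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: comparison across the cut.} Fix a shared multipole and let $G=D_1/D_2$. After $z_0$ is enlarged, $G$ has no zeros or poles in the simply connected region $\Sigma$. Choose $\ln G$ to tend to zero for $\re z\le0$. In $\Sigma_0$, eq.~\eqref{edge} gives $\ln G=O(|z|)$. Lemma~\ref{lem:quot} and the Borel--Carath\'eodory inequality give the same bound for $\pi/4\le\arg z\le\pi/2$. Complex conjugation covers the remaining sector. Hence $\ln G=O(|z|)$ throughout $\Sigma$.

By eq.~\eqref{jump}, there is an integer $k$ such that $F=\ln G-k\ln z$ has a jump
\[
\gamma(\tau)=F(\tau\e^{2\pi i})-F(\tau)
\]
that decays faster than any power. Apply Cauchy's formula to $F/z^2$ in $\Sigma$. The circle at infinity does not contribute, and
\begin{equation}
\frac{F(z)}{z^2}=-\frac1{2\pi i}\left[\oint_{|\tau|=z_0}\frac{F(\tau)\,d\tau}{\tau^2(\tau-z)}+\int_{z_0}^\infty\frac{\gamma(\tau)\,d\tau}{\tau^2(\tau-z)}\right].
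\end{equation}
All moments of $\gamma$ are finite. Expanding $1/(\tau-z)$ therefore shows that
\[
F\sim F_{-1}z+F_0+F_1z^{-1}+F_2z^{-2}+\cdots,
\]
with the \emph{same} coefficients on the rays $\arg z=\pi/4$ and $\arg z=5\pi/4$. On the second ray $\ln G\to0$, so $k=F_{-1}=F_0=0$. On the first ray we then have
\begin{equation}\label{odd}
G(z)\to1,\qquad \frac{G(z)}{G(-z)}\sim\exp\left(\frac{2F_1}{z}+\frac{2F_3}{z^3}+\cdots\right).
\end{equation}
By eq.~\eqref{edge}, the first relation forces the stars to have the same $X$, $\nu$ and $c$. Only halo stars have $\nu=3$, which proves (i).

\emph{Step 2: mass, radius and dark parameter.} By eqs.~\eqref{R} and~\eqref{odd}, $\mathcal R_1/\mathcal R_2$ is the exponential of an odd series. The two stars therefore have the same formal series
\begin{equation}\label{invariants}
\mathcal R(z)\mathcal R(-z)=-\frac{J^2}{z^6}\left(1+\frac{I_1}{z^2}+\frac{I_2}{z^4}+\cdots\right).
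\end{equation}
Appendix~\ref{app} shows that
\begin{align}
I_1&=I_{10}-4u_RL,& I_{10}&=2\kappa^2-28\kappa\beta+32\beta^2-4\mu,\label{I1}\\
I_2&=I_{20}+I_{21}u_RL-16u_R^2L^2,& I_{21}&=4\kappa^2+352\kappa\beta-344\beta^2+32\mu,\label{I2}
\end{align}
where $I_{20}$ is independent of $L$. The values of $I_1$ at two multipoles give $u_R$ and $I_{10}$. The two values of $I_2$ then give $I_{21}$. By eq.~\eqref{surface},
\begin{equation}\label{compactness}
\frac{I_{21}+8I_{10}}{u_R}=\frac{20y^2}{1-y}+216y-88 .
\end{equation}
The right-hand side is strictly increasing on $0<y<1$, so it determines $y$. Then
\begin{equation}\label{inversion}
R=\sqrt{\frac{1-y}{u_R}},\qquad M=\frac{yR}{2},\qquad \rho_0=\frac{J}{2Mu_R}.
\end{equation}
Thus the stars have the same $(M,R,\rho_0)$ in case (ii). In case (iii) this follows from the last formula alone.

\emph{Step 3: the interior potential.} Fix a shared multipole. By eqs.~\eqref{system}--\eqref{halo}, $V_1=V_2$ for $x\ge X-a$, where $a>0$ is smaller than both halo thicknesses. The Wronskian $W=\Phi_1\Phi_2'-\Phi_1'\Phi_2$ is independent of $x$ there, and is an even entire function of $z$. Evaluating it at $X-a$ and at $X$ gives, respectively,
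\begin{equation}\label{W}
|W|\le C|z|\,\e^{(X-a)|\re z|},\qquad W=z\e^{-zX/2}\left[\Phi_2(X)D_1-\Phi_1(X)D_2\right].
\end{equation}
The second relation uses the equality of $\eta_{\rm out}$ for the two stars. It shows that $W/D_1$ has no poles in $\Sigma$. As $W$ is even, $W(z)/D_1(-z)$ has none either. By eq.~\eqref{Dbounds}, $D_1(z)$ and $D_1(-z)$ have no common zero. Hence
\[
Q(z)=\frac{W(z)}{D_1(z)D_1(-z)}
\]
is holomorphic for $\im z>0$, $|z|>z_0$.

For $\im z\le|\re z|$, eqs.~\eqref{Dbounds}, \eqref{edge} and~\eqref{W} give
\[
|Q|\le C|z|^4\e^{-a|\re z|}.
\]
The remaining sector has opening $\pi/2$, and $\ln|Q|\le C|z|$ there by Lemma~\ref{lem:quot}. By the Phragm\'en--Lindel\"of theorem, $Q$ is bounded in that sector as well. So $Q$ is bounded in the half-plane $\im z\ge2z_0$ and decays exponentially along its boundary. A bounded holomorphic function on this half-plane that is not identically zero must satisfy
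\[
\int_{-\infty}^\infty\frac{\ln|Q(\tau+2iz_0)|}{1+\tau^2}\,d\tau>-\infty .
\]
Exponential decay violates this condition, and so $W\equiv0$.

Since $\phi(X)$ and $\phi'(X)$ never vanish together, the stars have the same Dirichlet and Neumann spectra on $(0,X)$. By the second result quoted from Ref.~\cite{KST}, $V_1=V_2$ almost everywhere.

\emph{Step 4: the two fluids.} Equations~\eqref{algebraic} express $p$ and $\sigma$ as polynomials in $K$, $B$, $u$ and $V$. For given $V(x)$, eq.~\eqref{system} is then a closed system, locally Lipschitz in $(K,B,u)$, with the data~\eqref{surface}. Its solution on $(0,X]$ is unique (cf.~\cite{Suvorov}). Integrating $B$ and $K$ gives $r$ and $f$, and hence $h=f/r'^2$, $\rho$ and $P$. Equation~\eqref{boson} gives $\rho_\BS$ and $P_\BS$ from $f$ and $\rho_0$. Subtracting them gives $\rho_\NS(r)$ and $P_\NS(r)$, which trace out the nuclear EoS.
\end{proof}

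If only the mass and the quadrupolar overtones are given, at most three halo stars remain. Indeed, eq.~\eqref{I1} with $L=6$ and $\mu=2MJ/y^2$ becomes
\begin{equation}
31y^6-34y^5+4y^4-2M^2I_1y^2-16M^3J=0 .
\end{equation}
By Descartes' rule of signs it has at most three positive roots. By part (iii), each root corresponds to at most one star.

\section{Conclusions}\label{sec6}

We have shown that the information in the axial spectrum of a boson-fermion star depends on which fluid lies outermost. A dark core is exactly degenerate with a change of the nuclear EoS above some pressure, and can be identified only with independent knowledge of that EoS. A dark halo is distinguished from every NS by the overtones of one multipole. The overtones of two multipoles, for example $\ell=2$ and $3$, determine the star and $m_\chi^4/\lambda$ without any parametrization of dense matter. No more can be learned about the particle in this model, since $m_\chi$ and $\lambda$ enter only through that combination.

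For a sharp nuclear surface we have also found a second sequence of modes, present when $d<X_\NS/2$. Its escape to infinite damping as the halo closes forces infinitely many crossings.

These are theorems about the two-fluid model, and they have two limitations. First, Theorem~\ref{thm:main} uses infinitely many exact frequencies and gives no error estimate for finite or noisy data. Second, Theorems~\ref{thm:spectrum} and~\ref{thm:cross} are asymptotic. We have not shown that the seven modes computed in Ref.~\cite{BB}, for a star with an extended crust, lie in their range of accuracy. Natural next steps are a numerical comparison, a stability estimate for the reconstruction, and the extension to finite self-coupling, where the edge of the halo is smooth.

\appendix
\section{The coefficients $I_1$ and $I_2$}\label{app}

Here we derive eqs.~\eqref{I1} and~\eqref{I2}. Let $t=x-X$, and let $\delta$ denote a halo quantity minus its vacuum continuation. Equation~\eqref{system} gives $K=\kappa-2\kappa\beta t+O(t^2)$ and $B=\beta+(\kappa\beta-\beta^2)t+O(t^2)$. Solving eqs.~\eqref{system} and~\eqref{halo} order by order gives, up to $O(t^4)$,
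\begin{align*}
s&=\kappa t-\kappa\beta t^2+\kappa\left(\beta^2-\tfrac13\kappa\beta-\tfrac13\mu\right)t^3,\\
\sigma/J&=-t+\left(\beta+\tfrac12\kappa\right)t^2-\left(\beta^2+\tfrac23\kappa\beta+\tfrac16\kappa^2-\tfrac13\mu\right)t^3,\\
p/J&=\tfrac14\kappa t^2-\tfrac12\kappa\beta t^3,\\
\delta K/J&=-t^2+\tfrac13(\kappa+4\beta)t^3,\qquad \delta B/J=\tfrac12t^2-\beta t^3,\\
\delta(BK)/J&=\left(\tfrac12\kappa-\beta\right)t^2+\tfrac13(7\beta^2-8\kappa\beta)t^3,\\
\delta(B^2)/J&=\beta t^2+(\kappa\beta-3\beta^2)t^3 .
\end{align*}
From $(\ln u)''=2B^2-4BK+4\sigma+4p$ we obtain
\[
(\delta\ln u)''/J=-4t+(\kappa+10\beta)t^2+\left(-\tfrac23\kappa^2+8\kappa\beta-\tfrac{58}3\beta^2+\tfrac43\mu\right)t^3+O(t^4).
\]
Both $\delta\ln u$ and its first derivative vanish at $t=0$. Through order $t^5$, therefore,
\[
\delta u=u_R\left[1+(\kappa-2\beta)t+\tfrac12(\kappa^2-8\kappa\beta+6\beta^2)t^2\right]\delta\ln u .
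\]
Now $\Delta=L\,\delta u-3\,\delta(BK)+\sigma+4p$. Write $\Delta^{(k)}(X)=-Ja_k$, and let $[\cdots]$ stand for terms independent of $L$, which affect only $I_{20}$. Then $a_1=1$ and
\begin{align*}
a_2&=-8\beta,& a_3&=\kappa^2-32\kappa\beta+48\beta^2-2\mu+4u_RL,\\
a_4&=[\cdots]+u_RL(14\kappa-52\beta),& a_5&=[\cdots]+u_RL(34\kappa^2-448\kappa\beta+556\beta^2-8\mu).
\end{align*}
The mean $U=(V+V^{\rm e})/2$ has, at $X$,
\begin{gather*}
U=u_RL-3\kappa\beta,\qquad U'=[\cdots]+u_RL(\kappa-2\beta),\\
U''=[\cdots]+u_RL(\kappa^2-8\kappa\beta+6\beta^2).
\end{gather*}

The recursion~\eqref{recursion} gives
\begin{gather*}
v_2=-V',\qquad v_3=V''-V^2,\qquad v_4=-V'''+4VV',\\
v_5=V^{(4)}-6VV''-5V'^2+2V^3,\qquad v_6=-V^{(5)}+8VV'''+18V'V''-16V^2V'.
\end{gather*}
Substituting into eq.~\eqref{R},
\[
\mathcal R=\frac{J}{z^3}\,\frac{1+b_1z^{-1}+b_2z^{-2}+b_3z^{-3}+b_4z^{-4}+\cdots}{1+2Uz^{-2}+Jz^{-3}+2(U''-U^2)z^{-4}+\cdots},
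\]
where
\begin{align*}
b_1&=-a_2=8\beta,\\
b_2&=a_3-4U=\kappa^2-20\kappa\beta+48\beta^2-2\mu,\\
b_3&=-a_4+6Ua_2+10U'=[\cdots]-u_RL(4\kappa+16\beta),\\
b_4&=a_5-8Ua_3-18(U'a_2+U'')+16U^2\\
&=[\cdots]+u_RL(8\kappa^2+96\kappa\beta-224\beta^2+8\mu)-16u_R^2L^2 .
\end{align*}
Multiplying by $\mathcal R(-z)$ and comparing with eq.~\eqref{invariants} gives
\[
I_1=2b_2-b_1^2-4U,\qquad I_2=2b_4-2b_1b_3+b_2^2-4UI_1-4U''.
\]
Inserting the values above yields eqs.~\eqref{I1} and~\eqref{I2}.

\end{document}
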